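\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\cont}[1]{\;\overset{#1}{\rightsquigarrow}\;}

\begin{document}
\title[Spherical representations without modular theory]
{Spherical representations of $C^*$-flows\\ without modular theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ueda's fundamental theorem, which identifies the KMS states of a $C^*$-flow with its spherical states and its spherical representations through the purification map. One argument covers all flows, continuous or not. The Tomita--Takesaki theory is replaced by the fact that a bounded holomorphic function on a strip vanishes if it is purely imaginary on one edge and real on the other. The locally normal version of the theorem and the Gelfand pair property are short consequences.
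\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characters of a group $G$ correspond to the unitary representations of $G\times G$ with a cyclic unit vector fixed by the diagonal subgroup. This is a starting point of Olshanski's harmonic analysis on infinite-dimensional groups \cite{Olshanski}. Ueda \cite{Ueda1} carried it over to $C^*$-flows. Characters become KMS states on a $C^*$-algebra $A$, the group $G\times G$ becomes $A\otimes_{\max}A^\op$, and diagonal invariance becomes a relation between the left and the right action that Woronowicz \cite{W85} had used to study the existence of KMS states. The fundamental theorem of the theory \cite[Theorem 3.8]{Ueda1} says that KMS states, spherical states and spherical representations correspond bijectively, and that the correspondence is Woronowicz's purification \cite{W72,W74}. It underlies the applications to quantum groups in \cite{Ueda2}.

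The deep point of that theorem is that the two actions generate each other's commutants. For KMS states this goes back to Haag--Hugenholtz--Winnink \cite{HHW}. The arguments for it that we know use either the unbounded operator $\Delta^{1/2}$ or Tomita's theorem, whose shortened proofs (see e.g.\ \cite{RvD77,Sorce}) are still substantial. In \cite{Ueda1} it is deduced from three results: the GNS vector of a KMS state is separating, Takesaki's characterization of the modular group, and Tomita's theorem. Flows that are not norm-continuous, which are needed for inductive limits of $W^*$-algebras, receive a second proof in \cite[subsection 5.1]{Ueda1}, where Tomita's theorem is used even to construct the right action. The Gelfand pair property \cite[Theorem 6.1]{Ueda1} requires in addition standard forms and the Pedersen--Takesaki Radon--Nikodym theorem.

We show that none of these tools is needed, because the commutation theorem can be read off from the definition of a spherical vector $\xi$. That definition provides holomorphic functions on a strip which record the left action on one edge and the right action on the other. If a vector is real-orthogonal to $a\xi$ and to $i\xi a$ for all self-adjoint $a$, then the corresponding functions are purely imaginary on one edge and real on the other. Their squares are real on both edges, hence constant, hence zero. This verifies the commutation criterion of Rieffel--Van Daele \cite{RvD75}. The resulting proof of the fundamental theorem (section 3) treats all flows at once and involves no unbounded operator. It rests on the GNS construction, the density theorem for von Neumann algebras and basic complex analysis. In sections 4 and 5 we deduce \cite[Theorems 5.7 and 6.1]{Ueda1}. The ergodic method and the spectral decomposition of \cite[sections 7--9]{Ueda1} are not discussed.

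No result of \cite{Ueda1} is assumed, but several ideas are borrowed. Lemma \ref{L3.1} condenses the arguments of \cite[Lemmas 5.3 and 5.4(3)]{Ueda1}. The conjugation in Lemma \ref{L3.2} is that of \cite{HHW} and \cite[section 3]{Ueda1}, constructed here on the von Neumann algebra. The passage from real subspaces to commutants in Proposition \ref{P3.3} is due to \cite{RvD75}. Functions that are real on both edges of a strip are a classical tool for the KMS condition; see \cite{RvD77}, and also \cite{NO} for the relation between real subspaces and the strip of half width. Section 5 uses Gelfand's trick \cite{Gelfand}. What we have not seen elsewhere is the squaring argument for the commutation theorem and the application of Gelfand's trick to $C^*$-flows.

\section{General setup and notations}

Throughout, $A$ is a unital $C^*$-algebra with self-adjoint part $A_h$, and $t\mapsto\alpha^t$ is a homomorphism from $\mathbb{R}$ to $\mathrm{Aut}(A)$. No continuity is assumed. Representations are unital $*$-representations, and inner products are linear in the first variable. A representation $\Pi$ of $A^{(2)}:=A\otimes_{\max}A^\op$ on $\mathcal{H}$ is the same thing as a pair of commuting representations of $A$ and $A^\op$. We write
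\[
a\eta b:=\Pi(a\otimes b^\op)\eta,\qquad L:=\Pi(A\otimes1^\op)'',\qquad R:=\Pi(1\otimes A^\op)''.
\]
For a state $\varphi$ on $A^{(2)}$ we put $\varphi_L(a):=\varphi(a\otimes1^\op)$.

Let $s\neq0$ be real. For functions $f,g:\mathbb{R}\to\mathbb{C}$, the notation
\[
f(t)\cont{s}g(t)
\]
means that there is a bounded continuous function $F$ on the closed strip between $\mathbb{R}$ and $\mathbb{R}+is$, holomorphic inside, with $F(t)=f(t)$ and $F(t+is)=g(t)$ for all $t\in\mathbb{R}$.

\begin{lemma}\label{L2.1}
This relation has the following properties{\rm:}
\begin{itemize}
\item[(1)] The pairs $(f,g)$ with $f\cont{s}g$ form a linear space closed under uniform convergence, and $f$ determines $g$.
\item[(2)] If $f\cont{s}g$, then $\bar g\cont{s}\bar f$. If $f\cont{s}g\cont{s}h$, then $f\cont{2s}h$.
\item[(3)] Let $f\cont{s}g$ with $g$ real. If $f$ is real, then $f$ and $g$ are the same constant. If $f$ is purely imaginary, then $f=0$.
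\end{itemize}
\end{lemma}
\begin{proof}
Item (1) follows from the three lines theorem, that is, from the estimate $|F(t+irs)|\leq\Vert f\Vert_\infty^{1-r}\Vert g\Vert_\infty^{r}$ for $0<r<1$.

Item (2): For the first claim use $\overline{F(\bar z+is)}$. For the second, glue the two functions by Morera's theorem.

Item (3): If $f$ is real, the same estimate gives $|e^{\pm iF}|\leq1$. So $F$ is real, and therefore constant. If $f$ is purely imaginary, this applies to $F^2$. Then $f^2\leq0$ and $g^2\geq0$ are the same constant, which must be $0$.
\end{proof}

Fix a real number $\beta\neq0$. In this notation the definitions of \cite[section 5]{Ueda1} read as follows.

\begin{definition}\label{D2.2}
The set $K_\beta(\alpha^t)$ of \emph{KMS states} consists of the states $\omega$ on $A$ with
\begin{equation}\label{KMS}
\omega(b\,\alpha^t(a))\cont{\beta}\omega(\alpha^t(a)\,b),\qquad a,b\in A.
\end{equation}
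A vector $\xi$ in a representation $\Pi:A^{(2)}\curvearrowright\mathcal{H}$ is \emph{$(\alpha^t,\beta)$-spherical}, or just \emph{spherical}, if
\begin{equation}\label{SV}
(\alpha^t(a)\xi\,|\,\eta)\cont{\beta/2}(\xi\alpha^t(a)\,|\,\eta),\qquad a\in A,\ \eta\in\mathcal{H}.
\end{equation}
If $\xi$ is also a cyclic unit vector, then $(\Pi,\xi)$ is a \emph{spherical representation}. The unitary equivalence classes of such pairs form $\mathrm{Rep}_\beta(\alpha^t)$. The set $S_\beta(\alpha^t)$ of \emph{spherical states} consists of the states $\varphi$ on $A^{(2)}$ with
\begin{equation}\label{SS}
\varphi(x(\alpha^t(a)\otimes1^\op))\cont{\beta/2}\varphi(x(1\otimes\alpha^t(a)^\op)),\qquad a\in A,\ x\in A^{(2)}.
\end{equation}
\end{definition}

\begin{remark}\label{R2.3}
(1) For a pointwise norm-continuous flow, \cite[section 3]{Ueda1} defines spherical vectors by $a\xi=\xi\alpha^{-i\beta/2}(a)$ for all entire analytic $a$. This agrees with \eqref{SV}, by Lemma \ref{L2.1}(1). Indeed, for analytic $a$ condition \eqref{SV} says that $\alpha^{t+i\beta/2}(a)\xi=\xi\alpha^t(a)$, and the analytic elements are norm-dense and stable under every $\alpha^z$. The same reasoning applies to \eqref{KMS} and \eqref{SS}.

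(2) At $\beta=0$ the conditions on $\omega$ and $\xi$ are $\omega(ab)=\omega(ba)$ and $a\xi=\xi a$, and likewise for $\varphi$. These are the conditions for the trivial flow at $\beta=1$, so that case is included.\footnote{One may also require, at $\beta=0$, that the functions in Definition \ref{D2.2} be continuous in $t$. The correspondences of Theorem \ref{T3.4} respect this requirement, since $\omega(b\alpha^t(a))=(\alpha^t(a)\xi\,|\,b^*\xi)$ and $A\xi$ is dense.}
\end{remark}

A state $\varphi$ on $A^{(2)}$ is \emph{$j$-positive} if $\varphi(a\otimes(a^*)^\op)\geq0$ for all $a\in A$, and \emph{exact} if $L'=R$ in its GNS representation. The \emph{purification} $\omega^{(2)}$ of a state $\omega$ on $A$ is defined as the unique exact, $j$-positive state $\varphi$ with $\varphi_L=\omega$; see \cite[section 2]{W74}. (For KMS states, Remark \ref{R3.5} checks the uniqueness directly.) Since a positive sesquilinear form is hermitian, every $j$-positive state satisfies
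\begin{equation}\label{flip}
\varphi(a\otimes b^\op)=\overline{\varphi(b^*\otimes(a^*)^\op)}=\varphi(b\otimes a^\op),\qquad a,b\in A.
\end{equation}

\section{$(\alpha^t,\beta)$-spherical representations}

We first pass from spherical states to KMS states.

\begin{lemma}\label{L3.1}
If $\varphi\in S_\beta(\alpha^t)$, then $\varphi_L\in K_\beta(\alpha^t)$, and $\varphi_L$ determines $\varphi$.
\end{lemma}
\begin{proof}
For $a,b\in A$ we have
\[
\varphi_L(b\,\alpha^t(a))\cont{\beta/2}\varphi(b\otimes\alpha^t(a)^\op)\cont{\beta/2}\varphi_L(\alpha^t(a)\,b).
\]
The first relation is \eqref{SS} with $x=b\otimes1^\op$. The second is the complex conjugate of the first one for $a^*,b^*$. By Lemma \ref{L2.1}, together they give \eqref{KMS}, and the first determines $\varphi(b\otimes a^\op)$ from $\varphi_L$.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{L3.2}
Let $\omega\in K_\beta(\alpha^t)$ have GNS triple $(\pi_\omega:A\curvearrowright\mathcal{H}_\omega,\xi_\omega)$. There is an antiunitary involution $J$ on $\mathcal{H}_\omega$ fixing $\xi_\omega$ such that
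\[
\pi_\omega^{(2)}(a\otimes b^\op):=\pi_\omega(a)J\pi_\omega(b)^*J
\]
defines a representation of $A^{(2)}$. In it $\xi_\omega$ is spherical, and the vector state of $\xi_\omega$ is $j$-positive.
\end{lemma}
\begin{proof}
Write $\xi=\xi_\omega$ and $L=\pi_\omega(A)''$. Lemma \ref{L2.1}(3), applied to \eqref{KMS} with $b=1$ and $a\in A_h$, shows that $\omega\circ\alpha^t=\omega$. Hence $U_t\pi_\omega(a)\xi:=\pi_\omega(\alpha^t(a))\xi$ defines a unitary group that fixes $\xi$ and implements the flow. For $x\in L$ we keep the notations $\alpha^t(x):=U_txU_t^*\in L$ and $\omega(x):=(x\xi\,|\,\xi)$. Condition \eqref{KMS} says that
\begin{equation}\label{KMSL}
(U_tx\xi\,|\,y^*\xi)\cont{\beta}(y\xi\,|\,U_tx^*\xi)
\end{equation}
for $x,y\in\pi_\omega(A)$. In particular $U_t$ is weakly, hence strongly, continuous. When $x$ and $y$ converge strongly$^*$, both sides converge uniformly in $t$. So \eqref{KMSL} holds for all $x,y\in L$.

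Let $L_0$ be the unital $*$-algebra of those $x\in L$ for which $\alpha^t(x)$ extends to an entire $L$-valued function $\alpha^z(x)$. It is strongly$^*$ dense in $L$, since it contains $\sqrt{n/\pi}\int e^{-nt^2}\alpha^t(x)\,dt$ for all $x\in L$ and $n\geq1$. By the identity theorem, the $\alpha^z$ form a group of $\omega$-preserving algebra automorphisms of $L_0$ with $\alpha^z(x)^*=\alpha^{\bar z}(x^*)$. In particular, $\alpha^z(x)$ is bounded on horizontal strips. So \eqref{KMSL} and Lemma \ref{L2.1}(1) give $\omega(y\,\alpha^{i\beta}(x))=\omega(xy)$ for $x,y\in L_0$.

The map $x^\sharp:=\alpha^{i\beta/2}(x^*)$ is a conjugate-linear, anti-multiplicative involution of $L_0$, and
\[
\Vert x^\sharp\xi\Vert^2=\omega(\alpha^{-i\beta/2}(x)\,\alpha^{i\beta/2}(x^*))=\omega(x\,\alpha^{i\beta}(x^*))=\omega(x^*x)=\Vert x\xi\Vert^2.
\]
Thus $Jx\xi:=x^\sharp\xi$ extends to an antiunitary involution fixing $\xi$. For $x,y\in L_0$ we have $JyJx\xi=xy^\sharp\xi$. So $JL_0J$ commutes with $L_0$, and by density $JLJ\subseteq L'$. Hence $\pi_\omega^{(2)}$ is a representation.

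Finally, for $x\in L_0$ we have $\alpha^{t+i\beta/2}(x)\xi=JU_tx^*\xi$ and $(x\xi\,|\,Jx^*\xi)=\Vert\alpha^{i\beta/4}(x)\xi\Vert^2$. Therefore
\[
(U_tx\xi\,|\,\eta)\cont{\beta/2}(JU_tx^*\xi\,|\,\eta)\quad(\eta\in\mathcal{H}_\omega),\qquad\quad(x\xi\,|\,Jx^*\xi)\geq0.
\]
Both assertions survive strong$^*$ limits in $x$. For $x=\pi_\omega(a)$ they are \eqref{SV} and the $j$-positivity.
\end{proof}

It remains to prove exactness. This is the step that replaces modular theory, and it uses neither $J$ nor $U_t$.

\begin{proposition}\label{P3.3}
If $\Pi:A^{(2)}\curvearrowright\mathcal{H}$ has a spherical vector $\xi$ with $A\xi$ dense in $\mathcal{H}$, then $L'=R$.
\end{proposition}
\begin{proof}
Let $P$ be the closure of the real subspace $A_h\xi$. The number $(x\xi\,|\,y\xi)$ is real whenever $x,y$ are commuting self-adjoint operators. In particular,
\begin{equation}\label{real}
(x\xi\,|\,\zeta)\in\mathbb{R}\qquad\text{for $x=x^*\in L'$ and $\zeta\in P$.}
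\end{equation}

Let $y=y^*\in R'$. We claim that $y\xi\in P$. Write $y\xi=\zeta+\eta$, where $\zeta\in P$ and $\eta$ is orthogonal to $P$ for the real inner product $\mathrm{Re}(\,\cdot\,|\,\cdot\,)$. For every $a\in A_h$,
\[
(a\xi\,|\,\eta)\in i\mathbb{R},\qquad(\xi a\,|\,\eta)=(\xi a\,|\,y\xi)-(\xi a\,|\,\zeta)\in\mathbb{R},
\]
the latter because right multiplication by $a$ is a self-adjoint element of $L'$ that commutes with $y$. Thus for $a\in A_h$ the left side of \eqref{SV} is purely imaginary and the right side is real. Lemma \ref{L2.1}(3) gives $(a\xi\,|\,\eta)=0$. Since $A\xi$ is dense, $\eta=0$, as claimed.

By the claim and \eqref{real}, $(x\xi\,|\,y\xi)$ is real for all self-adjoint $x\in L'$ and $y\in R'$. This means that $([x,y]\xi\,|\,\xi)=0$, which extends by linearity to all $x\in L'$ and $y\in R'$. For $u,v\in L\subseteq R'$ we may replace $y$ with $v^*yu$, and we obtain $([x,y]u\xi\,|\,v\xi)=0$. Hence $[x,y]=0$. So $L'\subseteq R''=R$, and the reverse inclusion is clear.
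\end{proof}

These three statements yield \cite[Theorem 3.8]{Ueda1}, together with its extension to arbitrary flows.

\begin{theorem}\label{T3.4}
The maps
\[
\begin{matrix}
\mathrm{Rep}_\beta(\alpha^t)&\longrightarrow&S_\beta(\alpha^t)&\longrightarrow&K_\beta(\alpha^t)\\
{[(\Pi,\xi)]}&\longmapsto&\varphi:=(\Pi(\,\cdot\,)\xi\,|\,\xi)&\longmapsto&\varphi_L
\end{matrix}
\]
are bijections. The spherical state corresponding to $\omega\in K_\beta(\alpha^t)$ is the purification $\omega^{(2)}$. The corresponding spherical representation is $(\pi_\omega^{(2)},\xi_\omega)$, whose restriction to $A\otimes1^\op$ is the GNS triple of $\omega$.
\end{theorem}
\begin{proof}
For the vector state of $\xi$, condition \eqref{SS} is \eqref{SV} with $\eta=\Pi(x^*)\xi$. When $\xi$ is cyclic these vectors are dense, and the two conditions are equivalent by Lemma \ref{L2.1}(1). So the first map is a bijection, by the existence and uniqueness of GNS triples. The second map is well defined and injective by Lemma \ref{L3.1}. By Lemma \ref{L3.2}, the vector state of $(\pi_\omega^{(2)},\xi_\omega)$ is a $j$-positive preimage of $\omega$. It is exact by Proposition \ref{P3.3}, and so it is $\omega^{(2)}$.
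\end{proof}

\begin{remark}\label{R3.5}
The uniqueness built into the definition of $\omega^{(2)}$ also needs no modular theory when $\omega$ is a KMS state. We include the argument, which follows the characterization of $J$ in \cite{RvD77} and is not used later.

Let $\varphi$ be exact and $j$-positive with $\varphi_L=\omega$, and let $\xi$ be its GNS vector. By \eqref{flip}, $J_1(a\xi b):=b^*\xi a^*$ defines an antiunitary involution, and $J_1LJ_1=R=L'$. Let $p\in L'$ and $q=J_1pJ_1\in L$ be the projections onto $\overline{L\xi}$ and $\overline{L'\xi}$. By Lemma \ref{L3.2}, $\xi_\omega$ is cyclic for $\pi_\omega(A)'$, so $\xi$ is separating for $Lp\cong\pi_\omega(A)''$. Hence $(1-q)p=0$. Conjugating by $J_1$ gives $p=q$, and then $p=1$ by cyclicity. So we may take the Hilbert space to be $\mathcal{H}_\omega$.

Now $J$ and $J_1$ both carry $P=\overline{L_h\xi}$ onto $Q=\overline{(L')_h\xi}$. Let $e_P,e_Q$ be the real orthogonal projections onto these spaces. By $j$-positivity, $e_PJe_P$ and $e_PJ_1e_P$ are positive operators on the real Hilbert space $\mathcal{H}_\omega$. Both have square $e_Pe_Qe_P$, so they are equal. Thus for $\zeta\in P$ the vector $J\zeta-J_1\zeta\in Q$ is real-orthogonal to $P$. By \eqref{real} it is orthogonal to $P$, and therefore zero. Hence $J_1=J$, and $\varphi$ is the vector state of $(\pi_\omega^{(2)},\xi_\omega)$.
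\end{remark}

\section{Local normality}

In this section $A$ is the norm closure of a directed union of $W^*$-algebras $A_\lambda$, with unital normal inclusions. A functional on $A$ is \emph{locally normal} if it is normal on each $A_\lambda$. A state or a representation of $A^{(2)}$ is \emph{locally bi-normal} if its value at $a\otimes b^\op$ is separately normal in $a,b\in A_\lambda$ for each $\lambda$. For a single $W^*$-algebra we drop the word `locally'. The following is \cite[Theorem 5.7]{Ueda1}.

\begin{theorem}\label{T4.1}
In this setting the following hold{\rm:}
\begin{itemize}
\item[(1)] The maps of Theorem \ref{T3.4} restrict to bijections among the classes of locally bi-normal spherical representations, the locally bi-normal spherical states and the locally normal KMS states.
\item[(2)] Let $M$ be a $W^*$-algebra in which $A$ is $\sigma$-weakly dense, and whose normal functionals restrict exactly to the locally normal functionals on $A$. Suppose that $\alpha^t$ extends to a flow $\hat\alpha^t$ on $M$. Then restriction to $A$ maps the classes of bi-normal spherical representations, the bi-normal spherical states and the normal KMS states of $(M,\hat\alpha^t)$ bijectively onto the three sets in {\rm(1)}.
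\end{itemize}
\end{theorem}

The maps between sets of states are restrictions, hence affine, and \eqref{flip} shows that the left and right marginals of a spherical state agree. In \cite{Ueda1}, item (2) is stated with $M\otimes_{\mathrm{bin}}M^\op$ in place of $M\otimes_{\max}M^\op$. By the definition of the bi-normal norm, the two algebras have the same bi-normal states and representations.

\begin{proof}
Item (1): If $\pi_\omega^{(2)}$ is locally bi-normal then so is $\omega^{(2)}$, and this in turn makes $\omega$ locally normal. Conversely, let $\omega$ be locally normal. For $b,c\in\bigcup_\mu A_\mu$ the coefficient $a\mapsto\omega(c^*ab)$ of $\pi_\omega$ is normal on $A_\lambda$. By density $\pi_\omega$ is normal on $A_\lambda$, and then so is $J\pi_\omega(\,\cdot\,)^*J$.

Item (2): Apply item (1) to both $A$ and $M$. Restriction preserves the conditions of Definition \ref{D2.2} and, by normality, cyclic vectors. It commutes with the maps of Theorem \ref{T3.4}. So it is enough to consider KMS states, where restriction is injective by density. Let $\omega\in K_\beta(\alpha^t)$ be locally normal. Its normal extension $\hat\omega$ is a state by Kaplansky's density theorem, and $\pi_{\hat\omega}$ is a normal extension of $\pi_\omega$ with range in $\pi_\omega(A)''$. The normal maps $\pi_{\hat\omega}\circ\hat\alpha^t$ and $\mathrm{Ad}\,U_t\circ\pi_{\hat\omega}$ agree on $A$, hence on $M$. So \eqref{KMSL} gives the KMS condition for $\hat\omega$.
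\end{proof}

\section{Viewpoint of Gelfand pairs}

We return to an arbitrary unital $C^*$-algebra $A$ and prove \cite[Theorem 6.1]{Ueda1}. It is the analogue of the fact that $G\times G$ and its diagonal subgroup form a Gelfand pair.

\begin{theorem}\label{T5.1}
Let $\Pi:A^{(2)}\curvearrowright\mathcal{H}$ be any representation and $W:=\Pi(A^{(2)})''$. The spherical vectors form the range of a projection $e\in W$, and $eWe$ is commutative.

If $(\Pi,\xi)$ is a spherical representation and $Z$ is the center of $L$, then $eWe=Ze$ and $e\mathcal{H}=\overline{Z\xi}$. Moreover, $ex\xi=E(x)\xi$ for all $x\in L$, where $E:L\to Z$ is the faithful normal conditional expectation preserving the vector state of $\xi$.
\end{theorem}

Following Gelfand, we find an anti-automorphism that acts as the identity on $eWe$.

\begin{proof}
By \eqref{SV} and Lemma \ref{L2.1}(1), the spherical vectors form a closed subspace invariant under $W'$. So $e\in W$.

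Make the conjugate space $\overline{\mathcal{H}}$ a representation of $A^{(2)}$ by $a\bar\eta b:=\overline{b^*\eta a^*}$. Commutativity of $eWe$ passes to subrepresentations, so in proving it we may replace $\mathcal{H}$ with $\mathcal{H}\oplus\overline{\mathcal{H}}$. Put $C(\eta\oplus\bar\zeta):=\zeta\oplus\bar\eta$ and $\theta(X):=CX^*C$. Then $\theta$ sends $\Pi(a\otimes b^\op)$ to $\Pi(b\otimes a^\op)$, and it is a weakly continuous involutive $*$-anti-automorphism of $W$.

The vector state of a unit spherical vector is spherical, so it is $j$-positive by Theorem \ref{T3.4}. By \eqref{flip}, polarization and weak continuity,
\[
e\,\theta(X)\,e=eXe,\qquad X\in W.
\]
Taking $X=e$ gives $e\leq\theta(e)$, and applying $\theta$ gives $\theta(e)=e$. Hence $\theta(X)=e\theta(X)e=X$ for $X\in eWe$. So for $X,Y\in eWe$ we have
\[
XY=\theta(XY)=\theta(Y)\theta(X)=YX.
\]

Now let $(\Pi,\xi)$ be a spherical representation. By Theorem \ref{T3.4}, $R=L'$, so that $W'=Z\subseteq W$ is the center of $W$. The center of a corner $eWe$ is always $e$ times the center of $W$ (see \cite[section 5.5]{KR}). As $eWe$ is commutative, $eWe=Ze$, and $e\mathcal{H}=\overline{eWe\xi}=\overline{Z\xi}$.

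The vector $\xi$ is cyclic for $R=JLJ$, hence separating for $L$. So $z\mapsto ze$ is an isomorphism of $Z$ onto $eWe$, and $E(x)e:=exe$ defines a normal conditional expectation $E:L\to Z$ with $E(x)\xi=ex\xi$. It preserves the vector state of $\xi$, and is therefore faithful.
\end{proof}

\end{document}
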